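\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\Box$\medskip}

\title{Decomposition of Marden hypersurfaces\\ and 't~Hooft bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A system of $n$ points with masses, no three of them collinear, defines a hypersurface $\sum m_j/\mathcal L_j=0$ in the dual space. For points of a plane this is the tangential equation of the Marden curve, for points of a conic it is a Poncelet-Darboux curve, and for points of the Klein quadric it cuts out the jumping lines of a 't~Hooft bundle. We prove that for noncoplanar points every nonlinear component has degree at least $n/4+2$. If moreover the points are real and the masses positive, the hypersurface is irreducible up to one hyperplane. In the plane, a Marden curve with positive masses and $n\ge5$ decomposes completely if and only if it comes from a convex Poncelet polygon. Consequently, the jumping complex of a 't~Hooft bundle decomposes completely only if the bundle is special. For real 't~Hooft instantons we find all the cases of complete decomposition, in every charge.
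\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The Marden curve of a cubic polynomial is an ellipse inscribed in the triangle of its zeros. For a polynomial with $n$ distinct zeros it is a curve of class $n-1$, and it is natural to ask when this curve is still made of ellipses. Dragovi\'c \cite{Dr} observed that its tangential equation has the same form as the equation of a Poncelet-Darboux curve, and he used coverings of elliptic curves to study when a transversal Poncelet-Darboux curve decomposes completely. His motivation, as that of Trautmann \cite{Tr,Tr1}, came from the jumping lines of special 't~Hooft bundles (see also \cite{HN,BT}).

In these works the conic is given in advance. The same is true of the literature on Blaschke products and numerical ranges, where the points lie on the unit circle (see \cite{GW,HMPS} and references therein). But a conic imposes $n-5$ conditions on $n\ge5$ points of a plane, and the special bundles form a small part of all 't~Hooft bundles. Our aim is to remove this assumption, and to show that \emph{the conic is forced by the decomposition}. The main tool is a regular graph which every component draws on the $n$ points.

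Section \ref{sec:prel} recalls the theorems of Marden and Darboux and introduces Marden hypersurfaces and the graphs of their components.

Section \ref{sec:space} deals with points spanning $\mathbb P^{r-1}$, $r\ge4$. For arbitrary complex masses, every nonlinear component has degree at least $2+(r-3)n/r$, see Theorem \ref{th:degree}. So there is no quadric component, there are at most three nonlinear components, and for $r\ge6$ there is exactly one. For real points and positive masses the answer is complete in every dimension: the hypersurface is irreducible, except for at most one hyperplane, whose presence is given by a simple criterion (Theorem \ref{th:positive}).

In Section \ref{sec:plane} we return to the plane, with positive masses. For points in convex position, \emph{two} conic components already force all the points onto a conic (Theorem \ref{th:two}). This leads to a converse of the Darboux theorem, with no assumption of convexity: the completely decomposable Marden curves are those of convex Poncelet polygons, with masses given by Jacobi functions (Theorem \ref{th:complete}). For a polynomial the masses are integers. If it has more than $32$ distinct zeros, Mazur's theorem then leaves only the affinely regular polygons (Theorem \ref{th:poly}). That these polygons do give an analogue of the Steiner ellipse is known, see \cite{Pa}.

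Section \ref{sec:thooft} gives the applications to instanton bundles. The jumping complex of a 't~Hooft bundle has a quadratic component, or decomposes completely, only if the bundle is special (Theorem \ref{th:thooft}). The real instantons of Jackiw, Nohl and Rebbi are treated in Theorem \ref{th:jnr}. The cases which remain open are listed in Section \ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prel}

\subsection{The theorems of Marden and Darboux}

The following two classical results are the background of the paper. Our proofs do not depend on them.

\begin{theorem}[Siebeck, Marden \cite{Ma}]
Let $\alpha_1,\dots,\alpha_n\in\mathbb C$ be points, no three collinear, with positive masses $m_j$. There is a curve of class $n-1$ tangent to every segment $[\alpha_i,\alpha_j]$ at the point
\begin{equation}\label{eq:mardenpoint}
\frac{m_j\alpha_i+m_i\alpha_j}{m_i+m_j}.
\end{equation}
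Its real foci are the zeros of $\sum m_j/(z-\alpha_j)$.
\end{theorem}

This is \emph{the Marden curve}, and we call (\ref{eq:mardenpoint}) \emph{the Marden point} of the segment. The tangential equation of the curve is $\sum m_j/\mathcal L_j=0$, where $\mathcal L_j=0$ is the line dual to $\alpha_j$; see \cite{Ma}, and \cite{CA,PS} for modern accounts. If the points lie on a conic, the lines touch the dual conic, and the same equation defines a \emph{Poncelet-Darboux curve} of degree $n-1$.

\begin{theorem}[Darboux \cite{Dar}]\label{th:darboux}
Let a convex $n$-gon be inscribed in a conic and circumscribed about an ellipse. Then its sides and diagonals touch a curve of class $n-1$ formed by $(n-1)/2$ conics if $n$ is odd, and by $(n-2)/2$ conics and a point if $n$ is even.
\end{theorem}

For recent treatments see \cite{Sch,HMPS}.

\subsection{Marden hypersurfaces}

It is convenient to absorb the masses into homogeneous coordinates. A \emph{configuration} is a system of $n\ge3$ vectors $a_1,\dots,a_n$ of a complex vector space $V$, any three of which are linearly independent. Its \emph{rank} $r\ge3$ is the dimension of their span. For $x\in V^*$ put $L_j(x)=\langle a_j,x\rangle$ and
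\begin{equation}\label{eq:S}
L=\prod_jL_j,\qquad F=\sum_j\frac1{L_j},\qquad S=LF=\sum_j\prod_{i\ne j}L_i .
\end{equation}
We call $S=0$ \emph{the Marden hypersurface}. It \emph{decomposes completely} if all irreducible factors of $S$ over $\mathbb C$ have degree at most two. The factorization of $S$ does not change if $V$ is replaced by the span of the $a_j$.

For a nonempty set of indices $J$, the expressions (\ref{eq:S}) formed from the $a_j$, $j\in J$, are denoted by $L_J,F_J,S_J$. We write $H_{ij}=\{L_i=L_j=0\}$. The differential of a function at a point of $V^*$ is regarded as a vector of $V$.

A configuration is \emph{positive} if the $a_j$ are real and lie in an open half-space. In suitable coordinates this means
\begin{equation}\label{eq:positive}
a_j=\frac{(\alpha_j,1)}{m_j},\qquad m_j>0,
\end{equation}
where the $\alpha_j$ are points of a real affine space, no three collinear. The vector $a_i+a_j$ then represents the Marden point of $[\alpha_i,\alpha_j]$.

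\subsection{The graph of a component}

For a factor $C$ of $S$, let $\Gamma(C)$ be the graph on $\{1,\dots,n\}$ in which $ij$ is an edge when $C$ vanishes on $H_{ij}$.

\begin{lemma}\label{lemma:graph}
The form $S$ has no multiple factors and is divisible by no $L_i$. Let $C$ be a factor of degree $d$.
\begin{itemize}
\item[(a)] The restriction of $C$ to $L_i=0$ is a nonzero constant times the product of the $L_j$ over the neighbours $j$ of $i$. The graph $\Gamma(C)$ is $d$-regular, and the graphs of the irreducible factors partition the edges of the complete graph.
\item[(b)] If $ij$ is an edge, then $dC$ is a nonzero multiple of $a_i+a_j$ at every point of $H_{ij}$ where no third form $L_l$ vanishes.
\item[(c)] A nonzero linear form $\langle v,x\rangle$ divides $S$ if and only if the indices can be divided into pairs $ij$ with $a_i+a_j$ proportional to $v$. These pairs are the edges of its graph.
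\end{itemize}
\end{lemma}

\begin{proof}
On the hyperplane $L_i=0$ we have $S=\prod_{j\ne i}L_j$, and these $n-1$ forms are pairwise nonproportional there. This gives the first statement and (a). On $H_{ij}$ we have $dS=(a_i+a_j)\prod_{l\ne i,j}L_l$, which gives (b). The necessity in (c) follows from (a) and (b). Conversely, given such pairs, the terms of $F$ cancel in pairs on the hyperplane $\langle v,x\rangle=0$.
\end{proof}

\begin{lemma}\label{lemma:linear}
If $S$ is a product of linear forms, then $n=4$ and $r=3$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:graph}(c), $n$ is even, and the sum of odd powers $\sum L_j^{n-3}$ vanishes on $n-1$ distinct hyperplanes. So it vanishes identically, that is, $\sum h(a_j)=0$ for every form $h$ of degree $n-3$ on $V$. If $n\ge6$, then $n-1\le2(n-3)$. Taking the vectors two at a time, we can cover $a_2,\dots,a_n$ by $n-3$ hyperplanes which miss $a_1$, a contradiction. Thus $n=4$ and $\sum a_j=0$.
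\end{proof}

\section{Marden hypersurfaces in space}\label{sec:space}

\subsection{Degrees of the components}

\begin{theorem}\label{th:degree}
Let a configuration have rank $r\ge4$. Then $S$ has a nonlinear irreducible factor, and the degree $d$ of every such factor satisfies
\begin{equation}\label{eq:bound}
d\ \ge\ 2+\frac{r-3}{r}\,n .
\end{equation}
The number of nonlinear irreducible factors is at most three for $r=4$, at most two for $r=5$, and exactly one for $r\ge6$.
\end{theorem}

\begin{proof}
We may assume $\dim V=r$. A nonlinear irreducible factor $C$ exists by Lemma \ref{lemma:linear}. Let $X\subset\mathbb P^{r-1}$ be the hypersurface $C=0$.

First we show that no line of $X$ passes through a general point of $X$. Let $x\in X$, $L(x)\ne0$, lie on a line of $X$. Let $p$ be the zero of $L_1$ on this line, and $J=\{j:L_j(p)=0\}$. The function $t\mapsto F(p+tx)$ vanishes identically, and its residue at $t=0$ is $F_J(x)$. Hence $S_J(x)=0$. If such points $x$ are Zariski dense in $X$, then one set $J$ occurs for a dense set of them, and $C$ divides $S_J$. The polynomial $S_J$ is invariant under translations along a corresponding vector $p$, and so is its factor $C$. Choose $i$ with $L_i(p)\ne0$. Then $C$ is the pullback of its restriction to $L_i=0$ under the projection along $p$. By Lemma \ref{lemma:graph}(a) it is a product of linear forms, which is a contradiction.

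The closure of a general fibre of the Gauss map of a complex projective variety is a linear space \cite{GH}. Therefore the Gauss map of $X$ is generically finite. Let $\mathcal H$ be the Hessian determinant of $C$, a form of degree $r(d-2)$. Recall that where $X$ is smooth and given in affine coordinates as the graph of a function $g$, the restriction of $\mathcal H$ to $X$ is a unit times the Hessian determinant of $g$. So $\mathcal H$ does not vanish identically on $X$.

Let $ij$ be an edge of $\Gamma(C)$. Near a general point of $\mathbb P(H_{ij})$ take affine coordinates $z=L_i+L_j$, $y=L_i-L_j$ and $w\in\mathbb C^{r-3}$. By Lemma \ref{lemma:graph}(b), $X$ is smooth there, and tangent to $z=0$ along $y=z=0$. Thus it is a graph $z=g(w,y)$ with $g$ divisible by $y^2$. The entries $g_{ww}$ of the Hessian matrix are divisible by $y^2$ and the entries $g_{wy}$ by $y$. So the determinant is divisible by $y^{2(r-3)}$. There are $nd/2$ edges, and the B\'ezout theorem gives
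$$
2(r-3)\cdot\frac{nd}2\ \le\ d\cdot r(d-2).
$$
This is (\ref{eq:bound}). Since $\deg S=n-1$, the number of nonlinear factors is less than $r/(r-3)$.
\end{proof}

\begin{example}
For $n=r$ the form $S$ is the elementary symmetric polynomial of degree $r-1$ in $r$ variables, and (\ref{eq:bound}) is an equality. For $r=4$ this is the Cayley cubic surface.
\end{example}

\subsection{Positive masses}

The next lemma describes the multiple points of the arrangement $L=0$ at which two components meet.

\begin{lemma}\label{lemma:local}
Let a positive configuration span $V$, $\dim V=4$, and let $S=CC'$. Let $p\in V^*$ be real and nonzero, and suppose that $J=\{j:L_j(p)=0\}$ has at least three elements. Then the graphs induced by $\Gamma(C)$ and $\Gamma(C')$ on $J$ are the graphs of two complementary factors $c,c'$ of $S_J$. If both factors are nonconstant, then one of them is linear, and
\begin{equation}\label{eq:balance}
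\sum_{l\notin J}\frac1{L_l(p)}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $y$ vary in a three-dimensional complement $U$ of $p$, and put $G(y)=\sum_{l\notin J}1/L_l(p+y)$. This sum is not empty, since the rank is four. In the ring of power series in $y$, the series $S(p+y)$ is a unit times
$$
W=S_J(y)+L_J(y)G(y).
$$
Let $c,c'$ be the lowest homogeneous parts of the series $C=C(p+y)$ and $C'=C'(p+y)$. Then $cc'$ is a constant multiple of $S_J$. Restricting to $L_i=0$, $i\in J$, and using Lemma \ref{lemma:graph}(a), we get the statement on graphs.

Assume that $c,c'$ are nonconstant, and let $I$ be the ideal $(C,C')$. The lowest part of a nonzero element $AC+BC'$ of $I$ belongs to $(c,c')$. Indeed, $c$ and $c'$ are coprime. So if the lowest parts of the two summands cancel, the lowest parts of $A,B$ are $hc',-hc$ for some form $h$. Replacing $A,B$ by $A-hC',B+hC$ raises the orders of the summands, and this can happen only finitely many times.

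Let $\theta$ be the Euler operator in $y$. Both $W$ and $\theta W$ belong to $I$, and
$$
(\theta-|J|+1)W=L_J\cdot(\theta+1)G .
$$
So if $G_e$ is the lowest part of $G$, then $L_JG_e\in(c,c')$. For $j\in J$ the forms $c,c',L_j$ have no common zero in $U\setminus\{0\}$, by Lemma \ref{lemma:graph}(a). Hence they form a regular sequence, and we may cancel the factors $L_j$. Thus $G_e\in(c,c')$ and
$$
e\ge\min(\deg c,\deg c')\ge1 .
$$

Now we use positivity. The differential of $\sum_{l\notin J}1/L_l$ at $p$ is the vector $-\sum_{l\notin J}a_l/L_l(p)^2$, which is not zero. Its value on $p$ is $-G(0)$. So the constant and the linear part of $G$ cannot both vanish. Hence $e=1$, and both statements follow.
\end{proof}

\begin{theorem}\label{th:positive}
Let $\alpha_1,\dots,\alpha_n$ be noncoplanar points of a real affine space, no three collinear, with positive masses. Then $S$ is irreducible over $\mathbb C$, unless the points can be divided into pairs which all have the same Marden point. In that case $S$ is the product of a linear form and an irreducible form.
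\end{theorem}

\begin{proof}
By Theorem \ref{th:degree} and Lemma \ref{lemma:graph}(c), it is enough to exclude a factorization $S=CC'$ with both degrees at least two. We restrict all forms to a general real four-dimensional subspace of $V^*$ which meets the cone where all the $L_j$ are positive. In this way we may assume $r=\dim V=4$.

Let $\alpha_1$ be a vertex of the convex hull. The images of $a_2,\dots,a_n$ modulo $a_1$ lie in an open half-space, so they define a set $Y$ of $n-1$ distinct points of a real affine plane. We colour the point $j$ according to whether $1j$ is an edge of $\Gamma(C)$ or of $\Gamma(C')$. Each colour occurs at least twice.

Call a line \emph{mixed} if it contains points of $Y$ of both colours. A mixed line is given by a real $p\in V^*$ as in Lemma \ref{lemma:local}, where $J$ consists of $1$ and the points of the line. So one of the colours occurs on the line at only one point $i$. By Lemma \ref{lemma:graph}(c), applied to $S_J$, the other points of the line form pairs $k,l$ with
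\begin{equation}\label{eq:pairs}
a_k+a_l=\rho_{kl}(a_1+a_i),\qquad\rho_{kl}>0 .
\end{equation}
In particular, $i$ is the middle point of the line. Thus on every line the sequence of colours reads the same in both directions.

We now use the rotating projections of Goodman and Pollack \cite{GP}. A general linear function orders $Y$ and gives a word in the two colours. As the function rotates, the order changes by reversals of blocks of collinear points, so the word never changes. Let $h$ be a vertex of the convex hull of $Y$. Call its colour red and the other one blue. During a suitable half-turn, $h$ travels from the first place to the last. Each of its moves goes from one end of a block to the other, and a block with red ends contains at most one blue point. Since $h$ never occupies a blue place, no two consecutive letters of the word are blue. It follows that a line through two blue points is mixed. Such a line contains a single red point, so its colours are exactly blue, red, blue.

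Fix a blue point $b$. All lines joining $b$ to other points of $Y$ are mixed; we number them by an index $\nu$. Take a general real basis $p_0,p_1$ of $H_{1b}$, and let the line $\nu$ be given by $p_0+t_\nu p_1$. Then
$$
g(t):=\sum_{l\ne1,b}\frac1{L_l(p_0+tp_1)}=\sum_\nu\frac{c_\nu}{t-t_\nu},
$$
where the real number $c_\nu$ is the sum of $1/L_l(p_1)$ over the points $l\ne b$ of the line $\nu$. By (\ref{eq:balance}), the Laurent series of $g$ at every $t_\nu$ has no constant term. Hence $g^2$ has no residues, and
\begin{equation}\label{eq:squares}
g(t)^2=\sum_\nu\frac{c_\nu^2}{(t-t_\nu)^2}.
\end{equation}

On the line through $b$ and $h$ the middle point is $b$. By (\ref{eq:pairs}), for each of its pairs $L_k+L_l$ vanishes on $H_{1b}$. So for this line $c_\nu=0$ and $g(t_\nu)=0$. Now (\ref{eq:squares}) shows that all the $c_\nu$ vanish. But take the line through $b$ and another blue point $b'$, with red middle point $i$. By (\ref{eq:pairs}), $L_{b'}=\rho L_i$ on $H_{1b}$ with $\rho>0$, so for this line $c_\nu\ne0$. This contradiction proves the theorem.
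\end{proof}

\begin{example}
For the vertices of a cube with equal masses, the four long diagonals have the same midpoint. The Marden surface is the union of a plane and an irreducible sextic.
\end{example}

\section{Complete decomposition of Marden curves}\label{sec:plane}

\subsection{Conic components}

In this section $r=\dim V=3$. An irreducible quadratic form $C$ on $V^*$ is nondegenerate. We denote by $q$ the dual form on $V$, and also its polarization. The linear map $v\mapsto q(v,\cdot)$ takes the cone $q=0$ onto the cone $C=0$, and its inverse is proportional to $x\mapsto dC(x)$.

\begin{lemma}\label{lemma:conic}
If an irreducible quadratic form $C$ divides $S$, then for every edge $ij$ of $\Gamma(C)$
\begin{equation}\label{eq:edge}
q(a_i)=q(a_j)=-q(a_i,a_j),
\end{equation}
and this number is not zero. Conversely, if a nondegenerate form $q$ satisfies (\ref{eq:edge}) for $n$ different pairs $ij$, then its dual divides $S$, and these pairs are its edges.
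\end{lemma}

\begin{proof}
The equations (\ref{eq:edge}) say that $q(a_i+a_j,\cdot)$ vanishes on $a_i$ and $a_j$. Equivalently, the conic $C=0$ passes through the point $H_{ij}$, and $dC$ is proportional to $a_i+a_j$ there. So the first statement follows from Lemma \ref{lemma:graph}(b); the number is not zero since $q$ cannot vanish on a two-dimensional subspace. In the converse, the conic is tangent to the curve $S=0$ at $n$ points. As $2n>2(n-1)$, it is a component.
\end{proof}

From now on the configuration is positive, of the form (\ref{eq:positive}) with $\alpha_j\in\mathbb R^2$. It is \emph{convex} if the $\alpha_j$ are the vertices of a convex polygon. We then number them in cyclic order, with indices modulo $n$. The two halves of a real quadratic cone are called its \emph{nappes}.

\begin{lemma}\label{lemma:level}
Let $C$ be an irreducible quadratic factor of $S$.
\begin{itemize}
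\item[(a)] The form $C$ may be taken real, and $q=0$ is an ellipse contained in the convex hull of the $\alpha_j$.
\item[(b)] For each nappe of $C=0$ there is a number $s$ such that exactly $s$ of the $L_j$ are positive at its points with $L\ne0$, and exactly $s-1$ at its points with $L=0$.
\item[(c)] If the configuration is convex, the edges of $\Gamma(C)$ are all the pairs $\{j,j+s\}$ for one $s<n/2$, called \emph{the step} of $C$. In this case $S$ has at most one linear factor.
\end{itemize}
\end{lemma}

\begin{proof}
The conjugate factor vanishes at the same real points $H_{ij}$, so it is proportional to $C$. At a real point of $C=0$ with $L\ne0$, the vector $dC$ is proportional to the nonzero vector $-dF=\sum a_j/L_j^2$. At the remaining points it is proportional to some $a_i+a_j$. So all real points of the conic $q=0$ lie in the convex hull, which gives (a).

Along a nappe the signs can change only at the points $H_{ij}$ of the edges. There $L_i$ and $L_j$ have simple zeros on the conic, while $L_i+L_j$ has a double zero. So they have opposite signs on both sides of the point. This gives (b).

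The numbers $s$ of the two nappes add up to $n$; take the smaller one. By (b), every edge has $s-1$ points on one side, so in the convex case it has the form $\{j,j+s\}$. There are $n$ edges, so all these pairs occur and $s<n/2$. The edges of a linear factor cross each other at their common Marden point, so they are the pairs $\{j,j+n/2\}$.
\end{proof}

\subsection{Jacobi's parametrization}

For a modulus $0\le k<1$ with quarter period $K$, put
$$
\gamma(u)=(\cn u,\sn u,\dn u),\qquad A=x^2+y^2,\qquad B=z^2+k^2y^2 .
$$
As $u$ runs over $\mathbb R/4K\mathbb Z$, the point $\gamma(u)$ describes the part $z>0$ of the curve $A=B=1$. It goes once around the upper nappe of the cone $A=B$. Let
$$
q_w=(1+\dn w)A-(1+\cn w)B .
$$
For $v=u+w$ the addition theorem gives
$$
\cn u\cn v+\dn w\sn u\sn v=\cn w,\qquad \dn u\dn v+k^2\cn w\sn u\sn v=\dn w .
$$
Together with $1-\dn^2w=k^2(1-\cn^2w)$, this yields
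\begin{equation}\label{eq:jacobi}
q_w(\gamma(u))=q_w(\gamma(u+w))=-q_w(\gamma(u),\gamma(u+w))=\dn w-\cn w .
\end{equation}
This is the identity behind Jacobi's proof of the Poncelet theorem. For $0<w<2K$ the coefficients of $x^2,y^2,z^2$ in $q_w$ have signs $+,+,-$, so $q_w$ is nondegenerate.

\begin{lemma}\label{lemma:normal}
Let $b_1,\dots,b_N$, $N\ge5$, be a convex configuration on a real conic $\Phi=0$. Let $q=0$ be an ellipse contained in the polygon, and let $q(b_j)=1$ for all $j$. Then the ellipse lies strictly inside the conic, and there are a modulus $k$ and real coordinates in which $\Phi$ is proportional to $A-B$, the form $q$ is a combination of $A$ and $B$, and
$$
b_j=\gamma(u_j),\qquad u_j<u_{j+1},\qquad u_{j+N}=u_j+4K .
$$
Suppose that a nonzero combination $\tilde q$ of $A$ and $B$ satisfies (\ref{eq:edge}) for all pairs $b_j,b_{j+s}$, where $0<s<N/2$. Then $u_{j+s}-u_j=w:=4Ks/N$ for all $j$, and $\tilde q$ is proportional to $q_w$.
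\end{lemma}

\begin{proof}
The conic contains five points, no three collinear, so it is nondegenerate. Choose signs $\epsilon_j$ so that the vectors $\epsilon_jb_j$ lie on one nappe. For any four indices, the linear relation among the $b_j$ has two positive and two negative coefficients, by convexity. The same holds for the $\epsilon_jb_j$. So the product of any four signs is $1$, and since $N\ge5$, all the signs are equal. Thus the polygon lies inside the conic and meets it only at the vertices, where $q\ne0$. Hence the ellipse is strictly inside, and $q>0$ at all nonzero real points of $\Phi=0$.

By Finsler's lemma, some form $q+t\Phi$ is then positive definite, so the two forms can be diagonalized together. We get $\Phi=\pm(X^2+Y^2-Z^2)$, and $q=\rho_1X^2+\rho_2Y^2$ modulo $\Phi$, with $0<\rho_1\le\rho_2$. Put
$$
x=\sqrt{\rho_1}\,X,\quad y=\sqrt{\rho_2}\,Y,\quad z=\pm\sqrt{\rho_1}\,Z,\quad k^2=1-\rho_1/\rho_2 .
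$$
With the right sign, $b_j=\gamma(u_j)$. The cyclic order on the nappe is that of the polygon, after changing the sign of $y$ if necessary.

The equation $\tilde q(b_j,b_j+b_{j+s})=0$ determines a combination of $A$ and $B$ up to a factor, because $A-B$ does not satisfy it. By (\ref{eq:jacobi}), $\tilde q$ is proportional to $q_{w_j}$ for every $j$, where $w_j=u_{j+s}-u_j$. The even function $(1+\cn w)/(1+\dn w)$ has derivative
$$
-\frac{\sn w\,(\dn w-k^2\cn w+1-k^2)}{(1+\dn w)^2},
$$
which is negative on $(0,2K)$. So there is $w\in(0,2K]$ such that each $w_j$ is $w$ or $4K-w$. Since $2s<N$, we have $w_j+w_{j+s}<4K$, which excludes the value $4K-w$. Summing over $j$ gives $Nw=4Ks$.
\end{proof}

\subsection{Two conic components}

One conic component does not put the points on a conic. Indeed, take any convex polygon circumscribed about an ellipse $q=0$, with $q>0$ outside, and the masses $m_j=\sqrt{q((\alpha_j,1))}$. By Lemma \ref{lemma:conic} the ellipse is a component of the Marden curve. A second component changes the situation.

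\begin{theorem}\label{th:two}
Let a positive configuration be convex, and let $S$ have two different irreducible quadratic factors, with steps $s<t$. Then all the points $\alpha_j$ lie on one conic. More precisely, put $g=\gcd(s,t,n)$. For some modulus $k$ and in suitable real coordinates,
$$
a_j=c_j\gamma(u_j),\qquad c_{j+g}=c_j>0,\qquad u_{j+g}=u_j+4Kg/n .
$$
Thus the points form $g$ Poncelet polygons of one family.
\end{theorem}

\begin{proof}
Denote the factors by $C,C'$ and their duals by $q,q'$, taken with signature $(2,1)$. The points $\alpha_j$ lie on tangents of both ellipses, so
$$
\lambda_j=q(a_j)>0,\qquad\mu_j=q'(a_j)>0 .
$$
By Lemma \ref{lemma:conic}, $\lambda_{j+s}=\lambda_j$ and $\mu_{j+t}=\mu_j$.

\medskip
\emph{Step 1: both sequences have period $g$.} The diagonals $\{j,j+t\}$ and $\{j+s,j+s+t\}$ cross, so there is a relation with positive coefficients
\begin{equation}\label{eq:cross}
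\xi_0a_j+\xi_2a_{j+t}=\xi_1a_{j+s}+\xi_3a_{j+s+t}.
\end{equation}
We evaluate $q'$ on both sides of (\ref{eq:cross}), and $q$ on both sides of $\xi_0a_j-\xi_1a_{j+s}=\xi_3a_{j+s+t}-\xi_2a_{j+t}$. By (\ref{eq:edge}),
\begin{equation}\label{eq:ratios}
\frac{\mu_{j+s}}{\mu_j}=\left(\frac{\xi_2-\xi_0}{\xi_1-\xi_3}\right)^2,\qquad
\frac{\lambda_j}{\lambda_{j+t}}=\left(\frac{\xi_2+\xi_3}{\xi_0+\xi_1}\right)^2,
\end{equation}
provided that $\xi_1\ne\xi_3$. Let us check this and find the signs of the two differences.

The vectors $v_j=a_j+a_{j+t}$ lie on the cone $q'=0$. They are on one nappe, since the conic is an ellipse and their last coordinates are positive. They are pairwise nonproportional, so $q'(v_j,v_{j+s})<0$. The linear forms $p_j=q'(v_j,\cdot)$ lie on one nappe of $C'=0$, and $p_j$ vanishes on $a_j,a_{j+t}$. By Lemma \ref{lemma:level}(b) and since $t<n/2$, the sign $\epsilon$ of $p_j$ on $a_{j+1},\dots,a_{j+t-1}$ does not depend on $j$. Applying $p_j$ and $p_{j+s}$ to (\ref{eq:cross}), we find
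$$
0>q'(v_j,v_{j+s})=p_j(a_{j+s})\left(1-\frac{\xi_1}{\xi_3}\right)=p_{j+s}(a_{j+t})\left(1-\frac{\xi_2}{\xi_0}\right).
$$
So both $\xi_1-\xi_3$ and $\xi_2-\xi_0$ have sign $\epsilon$. In the two fractions in brackets in (\ref{eq:ratios}), the numerator minus the denominator is the same number. Therefore
$$
\sgn(\mu_{j+s}-\mu_j)=\epsilon\,\sgn(\lambda_j-\lambda_{j+t}).
$$
The right side does not change when $j$ is replaced by $j+s$. The differences $\mu_{j+s}-\mu_j$ add up to zero along each orbit of this shift. Hence both sides vanish, and $\lambda_j,\mu_j$ have the periods $s,t,n$.

\medskip
\emph{Step 2: the ratio $\lambda_j/\mu_j$ is constant.} Let $Z$ be a residue class modulo $g$, and $\lambda_Z,\mu_Z$ the values on it. It is a convex configuration of $N=n/g$ vectors, and $N\ge5$ because $s/g<t/g<N/2$. It lies on the conic
$$
\Phi_Z:=\mu_Zq-\lambda_Zq'=0 .
$$
By Lemma \ref{lemma:conic}, $C$ divides $S_Z$, so the ellipse $q=0$ lies in the polygon $Z$. Thus Lemma \ref{lemma:normal} applies to the vectors $a_j/\sqrt{\lambda_Z}$, $j\in Z$.

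Suppose that two classes $Z,Z'$ have different ratios. On the ellipse, both $\Phi_Z$ and $\Phi_{Z'}$ have the sign of $-q'$. The value of $\Phi_Z$ on $Z'$ is not zero, and it is opposite to the value of $\Phi_{Z'}$ on $Z$. Exchanging the classes if necessary, we may assume that the points of $Z'$ lie strictly inside the conic $\Phi_Z=0$. We use the coordinates which Lemma \ref{lemma:normal} gives for $Z$.

Every vector $a$ of $Z'$ lies inside the \emph{upper} nappe. Indeed, express $a$ through three vectors of $Z$. By convexity, exactly one of the three has a negative coefficient. Take the linear form whose zero plane touches the cone along that vector, and which is positive inside the upper nappe. This form is positive on $a$.

Let $w=4Ks/n<2K$, so that $q$ is proportional to $q_w$. The linear form $p_u=\pm q_w(\gamma(u)+\gamma(u+w),\cdot)$ vanishes on the chord joining $\gamma(u)$ and $\gamma(u+w)$. We choose the sign so that it is positive on the arc from $u$ to $u+w$. As $u$ runs over $\mathbb R/4K\mathbb Z$, the form $p_u$ goes once around a nappe of $C=0$. For $a$ in $Z'$, the set of $u$ with $p_u(a)\ge0$ is therefore a closed arc. If $u,u'$ are at circular distance at least $w$, the caps $p_u\ge0$ and $p_{u'}\ge0$ have no common point strictly inside the upper nappe. So this closed arc is shorter than $w$, and
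$$
\int_0^{4K}\#\{j\in Z':p_u(a_j)>0\}\,du<Nw=4K\,\frac sg .
$$
On the other hand, $C$ is a factor of $S_{Z'}$ with step $s/g$. By Lemma \ref{lemma:level}, the integrand is almost everywhere equal to $s/g$ or to $N-s/g>s/g$. This is a contradiction.

\medskip
So all the points lie on one conic of the pencil spanned by $q$ and $q'$. We apply Lemma \ref{lemma:normal} to all the vectors $b_j=a_j/\sqrt{\lambda_j}$, with $\tilde q=q$ and $\tilde q=q'$. It shows that $u_j-4Kj/n$ has the periods $s,t,n$, and hence the period $g$.
\end{proof}

\begin{example}
Convexity cannot be omitted in Theorem \ref{th:two}. Take two concentric regular $15$-gons of radii $1$ and $2\cos(\pi/5)$, turned by a general angle, with equal masses. The diagonals of steps $3$ and $5$ of the first one, and those of steps $5$ and $6$ of the second, touch at their midpoints the same two circles, of radii $\cos(\pi/5)$ and $1/2$. Both circles are components of the Marden curve, but the $30$ points are not on a conic.
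\end{example}

\subsection{A converse of the Darboux theorem}

For complete decomposition, convexity is a part of the conclusion.

\begin{theorem}\label{th:complete}
For $n\ge3$ points of a real plane, no three collinear, with positive masses, the following conditions are equivalent:
\begin{itemize}
\item[(i)] the Marden curve decomposes completely;
\item[(ii)] for some $k\in[0,1)$ and $u\in\mathbb R$, after a renumbering and a real linear change of coordinates, the vectors (\ref{eq:positive}) are
\begin{equation}\label{eq:solution}
a_j=\gamma\left(u+\frac{4Kj}n\right),\qquad j=1,\dots,n .
\end{equation}
\end{itemize}
For $n\ge5$ they are also equivalent to the following one:
\begin{itemize}
\item[(iii)] the points are the vertices of a convex polygon inscribed in a conic, and an ellipse inscribed in the polygon touches the sides at their Marden points.
\end{itemize}
The Marden curve then consists of $(n-1)/2$ ellipses if $n$ is odd, and of $(n-2)/2$ ellipses and a point if $n$ is even.
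\end{theorem}

\begin{proof}
Assume (ii). By (\ref{eq:jacobi}) and Lemma \ref{lemma:conic}, the duals of the forms $q_{4Ks/n}$, $1\le s<n/2$, divide $S$. They have different graphs, and the quotient has degree at most one. This gives (i) and, by Lemma \ref{lemma:level}(a), the last statement. The factor with $s=1$ gives (iii).

Assume (i). A side of the convex hull crosses no other segment $[\alpha_i,\alpha_j]$, so it is not an edge of a linear factor. Hence it is an edge of an irreducible quadratic factor. By Lemma \ref{lemma:level}(b), each of the $n$ edges of this factor has all the other points on one side. So the configuration is convex.

If $n\ge5$, then by Lemma \ref{lemma:level}(c) there is a second quadratic factor. Theorem \ref{th:two} with $s=g=1$ gives (ii). For $n=3$ there is nothing to prove. For $n=4$ there is a linear factor, so $a_1+a_3=\rho(a_2+a_4)$, and after a cyclic renumbering $0<\rho\le1$. This relation determines the configuration up to a linear map. It is satisfied by (\ref{eq:solution}) with $u=0$ and $1-k^2=\rho^2$.

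Finally, the tangency in (iii) means that (\ref{eq:edge}) holds for all the sides. So $q(a_j)$ is a nonzero constant, and Lemma \ref{lemma:normal} with $s=1$ gives (ii).
\end{proof}

\subsection{Marden curves of polynomials}

The masses of a polynomial are the multiplicities of its zeros. We will use Mazur's theorem \cite{Maz}: a rational torsion point of an elliptic curve over $\mathbb Q$ has order at most $12$.

\begin{theorem}\label{th:poly}
Let a polynomial have $n\ge3$ distinct zeros, no three collinear. Suppose that all the multiplicities are equal, or that $n>32$. Then its Marden curve decomposes completely if and only if the multiplicities are equal and the zeros are the vertices of an affine image of a regular $n$-gon.
\end{theorem}

\begin{proof}
The sufficiency is the case $k=0$ of Theorem \ref{th:complete}. Conversely, (\ref{eq:positive}) and (\ref{eq:solution}) show that
$$
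x_j:=1/m_j=f(u_j),\qquad u_j=u+4Kj/n,
$$
where $f$ is a linear combination of $\cn,\sn,\dn$. If $f$ is constant, then $k=0$, and we get the required conclusion. Suppose that $f$ is not constant. It takes each value at most four times on a period. So equal multiplicities give $n\le4$, and the zeros form a triangle or, by Lemma \ref{lemma:graph}(c), a parallelogram. It remains to obtain a contradiction when $n>32$ and the $x_j$ are rational.

If $k=0$, then $x_{j+2}-x_{j-1}=(1+2\cos(2\pi/n))(x_{j+1}-x_j)$. The cosine is irrational, so all the $x_j$ are equal, which is impossible.

If $k>0$, then $f$ is a function of degree $e\le4$ on the elliptic curve $T=\mathbb C/(4K\mathbb Z+4iK'\mathbb Z)$. Put $f_j(v)=f(v+4Kj/n)$, and let $Y\subset(\mathbb P^1)^n$ be the image of $T$ under $(f_1,\dots,f_n)$. We claim that $Y$ is defined over $\mathbb Q$. For an automorphism $\sigma$ of $\mathbb C$, let $D_j\subset T\times T^\sigma$ be the pullback of the diagonal under $f_j\times f_j^\sigma$. These effective divisors are numerically equivalent and nef, with $D_j^2=2e^2\le32$. The $n$ points $(u_i,u_i^\sigma)$ lie on all of them. If a component $Z$ of $D_1$ is not contained in some $D_j$, it carries at most $Z\cdot D_j=Z\cdot D_1$ of these points. Since $n>D_1^2$, some component of $D_1$ is contained in all the $D_j$. It dominates both factors, so $Y=Y^\sigma$. This proves the claim.

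The normalization $\tilde Y$ has genus at most one. The cyclic shift of coordinates induces an automorphism $\tau$ of $\tilde Y$, defined over $\mathbb Q$. The map $T\to\tilde Y$ has degree at most four, and it intertwines a translation of order $n$ with $\tau$. If the genus is zero, then $\tau$ has a fixed point. Its fibre is a set of at most four points invariant under the translation, which is impossible. If the genus is one, then $T\to\tilde Y$ has degree at most two, since $f_1$ factors through it. So $\tau$ is a translation of order at least $n/2>12$. The class of $\tau(y)-y$ does not depend on $y$, and it is a rational point of this order on the Jacobian of $\tilde Y$. This contradicts Mazur's theorem.
\end{proof}

\section{Jumping lines of 't~Hooft bundles}\label{sec:thooft}

\subsection{The equation of the jumping complex}

By a \emph{'t~Hooft bundle} of charge $c_2=n-1\ge2$ we mean a rank two bundle $E$ on $\mathbb P^3$ given by an extension
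\begin{equation}\label{eq:serre}
0\to\mathcal O(-1)\to E\to\mathcal I_Y(1)\to0,
\end{equation}
where $Y$ is the union of $n$ pairwise skew lines $\ell_j$, see \cite{Ha}. It is \emph{special} if $h^0(E(1))=2$, that is, if the lines lie on a quadric. The lines on which $E$ is not trivial form \emph{the jumping complex}. This is a divisor of degree $n-1$ on the Klein quadric $\mathbb G=\{Q=0\}\subset\mathbb P(\Lambda^2\mathbb C^4)$, see \cite{Ba}.

We identify $V=\Lambda^2\mathbb C^4$ with its dual by means of $Q$. The Gram matrix of Pl\"ucker vectors $a_j$ of the lines has zeros on the diagonal and nowhere else. So any two or three of these vectors are independent and span a nondegenerate subspace. They form a configuration of rank $r\le6$, and $r=3$ exactly when the lines belong to a regulus, that is, when $E$ is special. The following description is well known (compare \cite{AW,BT}), and we include a proof for the convenience of the reader.

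\begin{proposition}\label{prop:jump}
For a suitable scaling of the Pl\"ucker vectors, the jumping complex is cut out on $\mathbb G$ by $S$.
\end{proposition}

\begin{proof}
The space $\Ext^1(\mathcal I_Y(1),\mathcal O(-1))$ is the direct sum of the one-dimensional spaces $\Ext^1(\mathcal I_{\ell_j}(1),\mathcal O(-1))$. All components of the class of (\ref{eq:serre}) are nonzero, because $E$ is locally free. A line $x$ disjoint from $Y$ is a jumping line exactly when the restricted class in $H^1(x,\mathcal O(-2))$ is zero. These spaces are the fibres of $\mathcal O_{\mathbb G}(-1)$. The $j$-th component is the class of a Koszul sequence $0\to\mathcal O(-1)\to\mathcal O^2\to\mathcal I_{\ell_j}(1)\to0$, which splits on no line disjoint from $\ell_j$. So it gives a section of $\mathcal O_{\mathbb G}(-1)$ without zeros or poles outside the irreducible divisor $L_j=0$. After scaling, this section is $1/L_j$.

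Thus, outside $L=0$, the jumping lines are the zeros of $F$. On $\mathbb G\cap\{L_i=0\}$ the form $S$ cuts out $n-1$ distinct smooth quadric surfaces. So its divisor on $\mathbb G$ is reduced and has no component in $L=0$. It is contained in the jumping complex and has the same degree.
\end{proof}

\begin{lemma}\label{lemma:lift}
The irreducible components of the jumping complex are cut out by the irreducible factors of the polynomial $S$.
\end{lemma}

\begin{proof}
The homogeneous coordinate ring $R$ of $\mathbb G$ is factorial, and $S$ has no multiple factors in $R$. So it suffices to lift every factorization $S=CC'$ in $R$ to the polynomial ring. The sections of $Q$ by one, two or three of the hyperplanes $L_j=0$ have ranks $4,4,3$, so their coordinate rings are domains.

In $R/(L_i)$, the element $S$ is the product of the primes $L_j$, $j\ne i$. So $C$ and $C'$ are equal there to constant multiples $P_i,P_i'$ of two subproducts, with $P_iP_i'=\prod_{j\ne i}L_j$. We have $P_i=P_k$ in $R/(L_i,L_k)$, where the remaining $L_j$ are again primes. Either both products lie in the ideal $(L_i,L_k)$, or their linear factors agree in this ring up to order and constants. The quadratic relation $Q=0$ does not affect linear forms. So in both cases $P_i\equiv P_k$ modulo $(L_i,L_k)$ in the polynomial ring.

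It follows that there is a form $\tilde C$ with $\tilde C\equiv P_i$ modulo $L_i$ for all $i$. Indeed, suppose that this holds for $i<k$. On the hyperplane $L_k=0$, the difference $P_k-\tilde C$ is divisible by each of the nonproportional forms $L_1,\dots,L_{k-1}$. So we can correct $\tilde C$ by a multiple of their product. In the same way we construct $\tilde C'$. The polynomial $\tilde C\tilde C'-S$ and the elements $\tilde C-C$, $\tilde C'-C'$ of $R$ have degree less than $n$ and are divisible by all the primes $L_i$. Hence they are zero.
\end{proof}

\subsection{Decomposition of the jumping complex}

If $E$ is special, the $a_j$ lie on a plane section of $\mathbb G$, which is a conic. By Lemma \ref{lemma:lift}, the components of the jumping complex then correspond to those of a Poncelet-Darboux curve, with the same degrees. This is the case studied in \cite{BT,Tr1,Dr}. For all the other bundles, Lemma \ref{lemma:lift} and Theorem \ref{th:degree} give the following result.

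\begin{theorem}\label{th:thooft}
Let $E$ be a 't~Hooft bundle of charge $n-1$ which is not special. Then its jumping complex has at least one and at most three nonlinear components, each of degree at least $n/4+2$. If the $n$ lines do not belong to a linear complex, there is exactly one nonlinear component.

In particular, if the jumping complex of a 't~Hooft bundle has an irreducible quadratic component, or decomposes into linear and quadratic complexes, then the bundle is special.
\end{theorem}

The real 't~Hooft instantons are the $SU(2)$ instantons on $S^4$ constructed by Jackiw, Nohl and Rebbi \cite{JNR} from the potentials
\begin{equation}\label{eq:jnr}
\sum_{j=1}^n\frac{m_j}{|x-y_j|^2},\qquad y_j\in S^4\subset\mathbb R^5,\quad m_j>0,
\end{equation}
with distinct poles $y_j$. Under the twistor correspondence \cite{AW,Ha}, $\mathbb G$ is the complexification of $S^4$, the $\ell_j$ are the fibres over the poles, and (\ref{eq:jnr}) is a constant multiple of $F$. The vectors $a_j=(y_j,1)/m_j$ form a positive configuration on the light cone of $\mathbb R^{5,1}$. The conformal group acts on poles and masses through its linear action on these vectors.

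\begin{theorem}\label{th:jnr}
Consider the instanton (\ref{eq:jnr}) with $n\ge3$.
\begin{itemize}
\item[(a)] Suppose that the poles do not lie on a circle. Then the jumping complex is irreducible, unless a conformal transformation takes the poles to antipodal pairs with equal masses in each pair. In that case it has exactly two components, of degrees $1$ and $n-2$.
\item[(b)] The jumping complex decomposes into linear and quadratic complexes if and only if the poles lie on a circle and, in suitable coordinates on their span, the vectors $a_j$ are given by (\ref{eq:solution}) up to order.
\end{itemize}
\end{theorem}

\begin{proof}
The poles lie on a circle exactly when $r=3$. So (b) follows from Theorems \ref{th:thooft} and \ref{th:complete} and Lemma \ref{lemma:lift}. For (a) we use Theorem \ref{th:positive}. In its exceptional case the common direction of the sums $a_i+a_j$ is timelike, and a conformal transformation takes it to $(0,1)$. Then $y_i/m_i+y_j/m_j=0$ for each pair, that is, $y_j=-y_i$ and $m_j=m_i$. The converse is Lemma \ref{lemma:graph}(c).
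\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Complex masses in rank four and five}

We have proved that the nonlinear component is unique for $r\ge6$ with arbitrary masses, and for $r\ge4$ for positive configurations. For complex configurations of rank four and five we have only the bounds three and two of Theorem \ref{th:degree}. We know no example with two nonlinear components. The inequality $e\ge\min(\deg c,\deg c')$ in the proof of Lemma \ref{lemma:local} does not use positivity, and it may be of help here.

\subsection{Masses of both signs in the plane}

Theorem \ref{th:complete} covers all polynomials whose zeros satisfy the noncollinearity assumption, but not rational functions, whose masses have both signs. One conclusion survives for arbitrary complex masses. If $S$ has two irreducible quadratic factors with \emph{connected} graphs, then $q(a_j)$ and $q'(a_j)$ are constant by Lemma \ref{lemma:conic}, and the points lie on a conic of the pencil spanned by $q$ and $q'$. We do not know whether complete decomposition forces a conic when the masses are not positive and the graphs fall into several cycles.

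\end{document}
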